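\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ub}{\bar u}
\newcommand{\qq}{q\overline q}
\newcommand{\M}{{\cal M}}

\begin{document}

\title{GLUONIC CONTENT OF ISOLATED MESONS\\ IN GLUON AND QUARK JETS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate in lowest order of QCD the rate at which a gluon or quark jet
produces a meson beyond a large rapidity gap, including both its $\qq$ and its
two-gluon component. Colour octet neutralization dominates in gluon jets, but
it yields ordinary isoscalars as well as glueballs. The two can be told apart
without a model of their wave functions. The spectrum of a helicity-zero meson
in gluon jets has the shape $z^2+(1-z)^2$ if and only if its two-gluon
distribution amplitude vanishes, and otherwise it determines this amplitude.
For amplitudes without extra nodes we derive optimal bounds on the gluon to
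quark jet ratio. They place $\qq$ states and glueballs in disjoint ranges at
every momentum fraction $z$.
\end{abstract}

\section{Introduction}

Glueballs have been expected since the beginnings of QCD \cite{fm}, and gluon
jets were soon suggested as a place to find them \cite{pw}. Minkowski and Ochs
\cite{mo1,mo2} turned this idea into a search program with two parts. The
charge of the leading cluster beyond a rapidity gap should show whether the
colour of a gluon is neutralized by another gluon or by quarks. The relative
yield of a resonance in gluon and quark jets should show whether it is gluonic.
The program and its later versions \cite{om} are qualitative. The weight of the
octet mechanism is a free parameter, and no relation is given between a
measured yield and the gluonic component of a state.

Here we calculate both. A large gap forces the colour to be neutralized at
short distance, so that the methods of hard exclusive reactions apply. We
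obtain the spectra in closed form, Eqs.~(\ref{Wg})--(\ref{W2}), and draw three
conclusions from them.
\begin{enumerate}
\item[I)] In a gluon jet the isolated cluster is neutral, isoscalar and
$C$-even, up to a fraction of order $\alpha_s$. This does not require
glueballs.
\item[II)] The spectrum in gluon jets alone decides whether a state has a
two-gluon distribution amplitude, and fixes that amplitude.
\item[III)] The ratio of gluon and quark jet yields obeys parameter-free bounds
which separate $\qq$ from $gg$ states.
\end{enumerate}
These results hold at lowest order in $\alpha_s$ and leading power in the gap.
We assume the usual factorization into distribution amplitudes and do not prove
it to all orders. The corrections are discussed in Sec.~\ref{sec:valid}.

\section{Theoretical Expectations}\label{sec:theory}

Quenched lattice QCD finds the $0^{++}$ glueball at 1.5--1.8 GeV and the
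$2^{++}$ and $0^{-+}$ states near 2.4 and 2.6 GeV. In full QCD they mix with
$\qq$ isoscalars, and ``gluonic content'' needs a definition (review
\cite{cm}). In a hard process a definition is provided by the leading-twist
distribution amplitudes at the hard scale \cite{lb,bg,kpk}. We use these
throughout, and call a state ``pure'' if one of its components vanishes at
that scale.

Let two partons share the meson momentum in fractions $u$ and $\ub=1-u$, and
put $t=u\ub$. Let $\psi(u,p_\perp)$ be their light-front wave function with
$L_z=0$, normalized so that $\int du\,d^2p_\perp|\psi|^2/16\pi^3$ is the
probability of this Fock component. The production amplitude is \cite{lb}
\begin{equation}
\int_0^1\frac{du}{\sqrt t}\,\Phi(u)\,T(u),\qquad
\Phi(u)=\int\frac{d^2p_\perp}{16\pi^3}\,\psi(u,p_\perp).
\label{fact}
\end{equation}
Here $T$ is the amplitude for a collinear pair in a normalized colour singlet
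and helicity state. Two identical gluons require a further factor $1/\sqrt2$.
Other Fock components are power suppressed. The same formula applies to a
system of several hadrons with fixed small mass \cite{dgpt}, in which case
$\Phi$ is complex.

At helicity zero the pair is in the state
$(|{+-}\rangle+\eta|{-+}\rangle)/\sqrt2$, with $\eta=P(-1)^J$. Thus $\eta=+1$
for $0^{++},2^{++}$ and $\eta=-1$ for $0^{-+}$. For the gluon pair and the
quark pair of flavour $f$ we define
\begin{equation}
G=\Phi_g/\sqrt{2t},\qquad F_f=\sqrt{2/3}\;\Phi_f .
\end{equation}
For $C=+1$ one has $G(\ub)=\eta G(u)$ and $F_f(\ub)=-\eta F_f(u)$. A
pseudoscalar with decay constant $f_P$ ($f_\pi=131$ MeV) has $\int F=f_P/6$.
Helicity $\pm2$ can only be carried by two gluons \cite{bksv}, and then $G$ is
symmetric.

Our results are expressed through the symmetric weights and their integrals
\begin{equation}
w_g=\frac12\Big[\frac{G(u)}{\ub}+\frac{G(\ub)}{u}\Big],\quad
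w_f=\frac12\Big[\frac{F_f(u)}{\ub}+\frac{F_f(\ub)}{u}\Big],\quad
\gamma=\int w_g,\quad q_f=\int w_f .
\end{equation}
Integrals without a measure run over $0<u<1$. We assume that $w_g$ and $w_f$
are integrable, as they are for every finite conformal expansion.

\section{Phenomenological Studies}

The main candidates at present are $f_0(1710)$ and $X(2370)$ \cite{cm}. BESIII
argues that the latter is mostly a $0^{-+}$ glueball \cite{bes}, so an
independent test is of interest.

The charge test was carried out at LEP \cite{lep}. Neutral leading clusters in
gluon jets exceed the string model expectation by 10--40\%, while quark jets
show no excess \cite{om}. DELPHI noted that there was no quantitative
prediction to compare with. The related theoretical work follows two lines.

a) Models of gluon fragmentation.\\
Roy and Sridhar \cite{rs} take over the pion fragmentation function, and
Spiesberger and Zerwas \cite{sz} use a Peterson form with unknown
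normalization. Minkowski and Ochs \cite{mo1} introduce the ratio
$R_3=P_3/P_8$ of triplet to octet neutralization, and find
$P(Q=0)=0.50$--$0.56$ for the triplet mechanism. They assign glueballs, but no
$\qq$ mesons, to the octet mechanism. Their ``gluon factor'' $F_g$ is the
gluon to quark jet ratio of a state divided by that of a reference such as the
$\rho$. They expect $F_g\approx1$ for $\qq$ states and $F_g\gg1$ for gluonic
ones.

b) Hard production of colour singlet pairs.\\
The perturbative treatment of isolated mesons and gap events goes back to
Refs.~\cite{bgs,bbl,hyer}; Ref.~\cite{bbl} includes singlet gluon pairs in
$e^+e^-$ annihilation. The transitions from one parton to a $\qq$ pair are
known from quarkonium physics \cite{by,kmqs}. Two-gluon amplitudes have been
used for the $\eta'gg^*$ vertex \cite{kpk,ap} and for exclusive production of
glueballs and $\eta'$ \cite{excl}.

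We follow the second line. The $\qq$ amplitudes below are not new, and the $gg$
amplitudes are in principle contained in the triple collinear splitting
amplitudes \cite{dfm}. We derive all of them in one convention, because they
interfere. To our knowledge the resulting spectra with a two-gluon component,
their inversion and the bounds have not been given before.

\section{Quantitative Search Program for Gluonic Mesons}

Consider a parton of energy $E$ which turns into a cluster of mass $M$ and
momentum fraction $z$, and a recoil parton with fraction $y=1-z$. The recoil is
seen as a subjet at an angle $\theta\ll1$ to the cluster. The parent has
virtuality $s=zyE^2\theta^2\gg M^2$. We require a cone of radius $R<\theta$
around the cluster to be otherwise empty. This is a rapidity gap of length
$\Delta=\ln(zER/M)$ along the cluster axis.

If $g^2\M$ is the amplitude, collinear phase space gives the probability per
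parton of type $a$ as
\begin{equation}
dP_a=\alpha_s^2\,W_a(z)\,dz\,\frac{ds}{s^2},\qquad W_a=\sum|\M|^2 .
\label{dP}
\end{equation}
The sum runs over final helicities, and by parity we may take the parent
helicity positive. Integration over $\theta>R$ gives
\begin{equation}
\frac{dP_a}{dz}=\alpha_s^2\,\frac zy\,\frac{W_a(z)}{M^2}\;e^{-2\Delta}.
\label{gap}
\end{equation}

\subsection{Hadron Production and Colour Neutralization}

We use the gauge $A^+=0$ with the axis along the cluster and set the plus
momentum of the parent to 1. The constituents 1 and 2 have plus momenta
$z_1=zu$, $z_2=z\ub$ and no transverse momentum. The parent and the recoil 3
both have transverse momentum $k$ along the $x$ direction. Then
$s_{i3}=z_ik^2/y$ and $s=zk^2/y$. We abbreviate
\begin{equation}
b_i=1-z_i,\qquad D=b_1b_2=y+z^2t,\qquad
K(u)=\frac{1+z\ub}{\ub\,(1-zu)} .
\end{equation}

The amplitude is $T=\sum V_1V_1/s_{i3}+V_2$, where $V_1$ and $V_2$ are the
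cubic and the contact vertices of light-front QCD \cite{lb}. Diagrams in which
the pair comes from a single gluon vanish for a colour singlet. The
polarization vectors are $e_\lambda=(1,i\lambda)/\sqrt2$, conjugated for
outgoing gluons.

Let a line go from plus and transverse momenta $(a,k_a)$ to $(b,k_b)$. For a
quark of helicity $h$ and a gluon of momentum $\ell$,
\begin{align}
V_1&=gT^c\sqrt{|ab|}\,\Big[\frac{(\sigma\cdot k_b)(\sigma\cdot e)}{b}
+\frac{(\sigma\cdot e)(\sigma\cdot k_a)}{a}
-\frac{2\,\ell_\perp\cdot e}{\ell^+}\Big],\nonumber\\
V_2&=g^2T^{c'}T^c\sqrt{|ab|}\;\frac{(\sigma\cdot e')(\sigma\cdot e)}{b'},
\qquad \sigma_x\sigma_y=2ih ,
\label{qrules}
\end{align}
where $b'$ is the plus momentum between the two gluons. An outgoing antiquark
is a line with $a<0$. An internal quark with negative plus momentum gets a
factor $-1$.

A gluon line with transverse indices $i\to l$, which emits a constituent gluon
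with index $j$, has
\[
V_1=2gT^c\Big[k^j\delta^{il}+\frac{a-b}{b}\,k^l\delta^{ij}
-\frac{a-b}{a}\,k^i\delta^{jl}\Big].
\]
Instantaneous gluon exchange gives $g^2T^cT'^c\,JJ'/(\ell^+)^2$, with
$J=2\sqrt{|ab|}$ for a quark line and $J=a+b$ for a gluon line.

In the helicity basis the emission of a constituent gluon of helicity $\lambda$
from either kind of line becomes
\begin{equation}
\frac{V_1}{\sqrt2\,gT^ck}=
\begin{cases}
(a/b)^{\lambda h} & h\to h\quad(h=\pm\frac12,\pm1),\\[2pt]
\delta_{\lambda h}\,(a-b)^2/ab & h\to-h\quad(\text{gluons only}).
\end{cases}
\label{hel}
\end{equation}
A diagram in which gluon 2 is emitted first is thus $2y/z_1$ times two such
factors, for $1\to b_2$ and $b_2\to y$.

\medskip
a) Colour octet neutralization: a gluon crosses the gap.\\
For $g\to[gg]+g$ we remove the factor $g^2C_A/\sqrt8$. The quartic vertex and
the instantaneous exchanges add up to
\[
2\delta_{12}\delta_{3P}+\omega_2\,\delta_{13}\delta_{2P}
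+\omega_1\,\delta_{23}\delta_{1P},\qquad
\omega_2=\frac{(y-z_1)(1+z_2)}{b_2^2}-1=\frac{4y}{b_2^2}-\frac{2(1+y)}{b_2},
\]
and $\omega_1$ follows by $1\leftrightarrow2$. Here $\delta_{ij}=1$ if two
outgoing gluons have opposite helicities, $\delta_{iP}=1$ if gluon $i$ has the
helicity of the parent, and both vanish otherwise. With (\ref{hel}) the
amplitudes $A_g(\lambda_1\lambda_2;h_3)$ are
\begin{align}
A_g(+-;+)&=\frac{2(y^2+z_1^2z_2^2)}{z_2b_1^2}+\frac{2b_2^2}{z_1}+\omega_1+2
=\frac{2y}{z}\Big[K+\frac{b_2}{u}\Big],\nonumber\\
A_g(+-;-)&=\frac{2z_1^2}{z_2}+2z_1=\frac{2zu}{\ub},\nonumber\\
A_g(++;+)&=\frac{2}{zt},\qquad A_g(--;+)=\frac{2y^2}{zt},\qquad
A_g(--;-)=0,\label{Ag}\\
A_g(++;-)&=\Big[\frac{2(y^2z_2^2+z_1^2)}{z_1b_2^2}+\omega_2\Big]
+(1\leftrightarrow2)=\frac{2z\rho}{t},\qquad
\rho=1-\frac{(1+y)t}{D}.\nonumber
\end{align}
The square bracket in the last line equals $2z^2/z_1-2z/b_2$.

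The gluon can also produce $[\qq]+g$, with the factor $g^2/(2\sqrt3)$. The
quark line runs from $a=-z_2$ to $z_1$. Its internal plus momentum is $b_2$ if
it first absorbs the parent, and $-b_1$ if it first emits the recoil. For a
quark 1 of positive helicity, (\ref{qrules}) gives the amplitudes $B_g(h_3)$:
\begin{align}
\frac{B_g(+)}{2\sqrt{z_1z_2}}&=\frac{b_2}{z_1}
-\frac{yb_1}{z_2}\Big(\frac1{b_1}-\frac1y\Big)\Big(\frac1{b_1}-1\Big)
-\frac1{b_1}=\frac{y}{z_1},\nonumber\\
\frac{B_g(-)}{2\sqrt{z_1z_2}}&=-\frac{yb_2}{z_1}\Big(\frac1{b_2}-\frac1y\Big)
+\frac{b_1}{z_2}\Big(\frac1{b_1}-1\Big)=\frac{z}{z_2}.
\label{Bg}
\end{align}
For the opposite quark helicity one exchanges $z_1\leftrightarrow z_2$ and
changes the sign.

\medskip
b) Colour triplet neutralization: a quark crosses the gap.\\
For $q\to[gg]+q$, with the factor $g^2C_F/\sqrt8$ removed,
\begin{align}
A_q(+-)&=\frac{2y^{3/2}}{z_2b_1}+\frac{2\sqrt y}{b_1}+\frac{2\sqrt y\,b_2}{z_1}
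=\frac{2\sqrt y}{z}\Big[\frac1{\ub}+\frac{b_2}{u}\Big],\nonumber\\
A_q(++)&=\frac{2\sqrt y}{zt},\qquad A_q(--)=\frac{2y^{3/2}}{zt}.
\label{Aq}
\end{align}
In $q\to[\qq]+q$ the parent becomes quark 1 and a gluon creates partons 2 and
3. The factor is $g^2C_F/\sqrt3$. For a pair of helicity zero, the two
transverse polarizations and the instantaneous exchange give
\begin{equation}
B_q=-\sqrt{z_1z_2y}\,\Big[\frac{2y}{z_2b_1^2}-\frac{2z_1}{b_1^2}
+\frac4{b_1^2}\Big]=-2\sqrt{z_1z_2y}\;\frac Kz .
\label{Bq}
\end{equation}
The sign comes from moving the recoil quark past the antiquark, so that the
pair is created in the same order as in (\ref{Bg}).

\medskip
We now insert these amplitudes into (\ref{fact}). For helicity zero and $C=+1$,
with $\M_\pm$ for a gluon recoil of helicity $\pm$ and $\M_f$ for a quark of
flavour $f$,
\begin{align}
\M_+&=y\Big\{\frac{C_A}{z}\int G\Big[K+\frac yu+z\Big]
+\sum_f\int\frac{F_f}{u}\Big\},\nonumber\\
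\M_-&=z\,c,\qquad c\equiv C_A\int G\,\frac u{\ub}+\sum_fq_f,\label{Mes}\\
\M_f&=C_F\sqrt y\,\Big\{\frac1z\int G\Big[\frac1{\ub}+\frac yu+z\Big]
-\int F_fK\Big\}.\nonumber
\end{align}
The even and odd parts of $K$ under $u\leftrightarrow\ub$ are
\[
\frac1{2t}\Big(\frac{1+y}{D}-1\Big)\qquad\text{and}\qquad
\frac{u-\ub}{2t}\Big(1+\frac zD\Big).
\]
Define $S_g=\int w_g/D$, $S_f=\int w_f/D$ and $\gamma_0=\int G$. Then
$c=C_A(\gamma-\gamma_0)+\sum q_f$, with $\gamma_0=0$ for $\eta=-1$, and the
spectra are
\begin{align}
W_g&=z^2|c|^2+y^2\,\big|c-\eta\,C_A\chi\,S_g\big|^2,\qquad
\chi=\begin{cases}1&\eta=-1,\\ (1+y)/z&\eta=+1,\end{cases}
\label{Wg}\\[4pt]
W_f&=C_F^2\,y\times\begin{cases}
|\gamma+q_f-(1+y)S_f|^2&\eta=-1,\\[2pt]
|(1+y)\gamma/z+\gamma_0-q_f-zS_f|^2&\eta=+1.\end{cases}
\label{Wf}
\end{align}
For the sum of helicities $+2$ and $-2$, Eqs.~(\ref{Ag}) and (\ref{Aq}) give
\begin{equation}
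W_g=2C_A^2\Big[\frac{1+y^4}{z^2}\,|\gamma|^2
+z^2\Big|\int w_g\,\rho\Big|^2\Big],\qquad
W_f=2C_F^2\,\frac{y(1+y^2)}{z^2}\,|\gamma|^2 .
\label{W2}
\end{equation}

There are two independent checks. The normalization is tested by $G=0$ and
$F=(f_P/6)\,\delta(u-\frac12)$ for one flavour. This gives
$W_g=f_P^2(y^2+z^2)/9$. With $f_P^2=3|R(0)|^2/2\pi m_c$ it is the large-$s$
limit of the result of Braaten and Yuan for $g\to\eta_c\,g$ \cite{by}.

The relative signs are tested by the supersymmetric Ward identities \cite{gp},
which the colour-stripped tree amplitudes must obey. For the pair state
$\sqrt{z_2}\,|g^+g^-\rangle-\sqrt{z_1}\,|q^+\overline q^{\,-}\rangle$ they read
\begin{align*}
\sqrt{z_2}\,A_g(+-;-)-\sqrt{z_1}\,B_g(-)&=0,\\
\sqrt{z_2}\,A_g(+-;+)-\sqrt{z_1}\,B_g(+)&=
\sqrt y\,\big[\sqrt{z_2}\,A_q(+-)-\sqrt{z_1}\,B_q\big].
\end{align*}
The first holds by inspection. The second reduces to $b_1K/z=1+1/z_2$, which is
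the definition of $K$.

\medskip
\noindent{\bf I) The leading charge.} {\it At order $\alpha_s^2$ an isolated
cluster in a gluon jet has $Q=0$, $I=0$, $C=+1$ and helicity $0$ or $\pm2$.
The triplet mechanism is of higher order, $R_3=O(\alpha_s)$.}

At this order the final state has three partons, so the recoil is a gluon and
the pair is $gg$ or a $\qq$ of one flavour. The quark pair has helicity zero
and enters only through $\sum_fF_f$, which vanishes for isovectors. For $C=-1$
its two helicity configurations cancel in (\ref{Bg}). A charged cluster needs a
quark and an antiquark on the other side of the gap. This takes one more vertex
and has probability of order $\alpha_s^3$. In a jet of radius $R_J\gg\theta$
the correction carries the logarithm $\ln(R_J^2/\theta^2)$ of the splitting
$g\to\qq$.

Octet neutralization is therefore present in QCD and is the leading mechanism
at large gaps. However, (\ref{Wg}) does not vanish for $G=0$. A pure $\qq$
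singlet with $f_P=0.15$ GeV and $F_f\propto t$ has $c=\sqrt3f_P/2=0.13$ GeV.
For $\alpha_s=0.25$, $s>10$ GeV$^2$ and $z>\frac12$, Eq.~(\ref{dP}) then gives
$3.5\times10^{-5}$ per gluon.

This changes the interpretation proposed in Refs.~\cite{mo1,mo2}. A neutral
excess is not by itself evidence for glueballs. Moreover the $\rho$ is absent
from gluon jets at this order. The gluon factor normalized to it is thus of
order $1/\alpha_s$ even for an ordinary $C$-even isoscalar. The next two
criteria do distinguish the two kinds of state.

\subsection{Search for Glueballs: the Spectrum in Gluon Jets}

\noindent{\bf II) Shape of the spectrum.} {\it For helicity zero, $W_g$ is
proportional to $z^2+(1-z)^2$ on an interval of $z$ if and only if $G\equiv0$.
If the distribution amplitudes are real, $W_g$ determines $c$ and the whole
function $G(u)$ up to a common sign. If they are complex and $c\neq0$, it does
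so up to a common phase and complex conjugation.}

No assumption on the shape or sign of $G$ and $F_f$ is needed. For the proof
put
\begin{equation}
H=yS_g=\int\frac{w_g}{1+\xi t},\qquad \xi=\frac{(1-y)^2}{y}.
\end{equation}
Both $H$ and $z^2W_g$ are real-analytic in $y$ for all $y>0$. Hence $W_g$ is
fixed for all $y>0$, $y\ne1$, by its values on any interval. For $y\to0$ we
have $H\to0$ by dominated convergence, and therefore $|c|^2=W_g(z\to1)$. The
deviation from the $\qq$ shape is
\begin{equation}
\Omega(y)\equiv W_g-(y^2+z^2)|c|^2
=C_A^2\chi^2|H|^2-2\eta\,C_A\chi\,y\,{\rm Re}(c^*H).
\label{Om}
\end{equation}
Under $y\to1/y$ the function $H$ is unchanged and $\chi\to-\eta\chi$. The
interference term can thus be eliminated:
\begin{equation}
C_A^2\chi^2\,(1+\eta y^2)\,|H|^2=\Omega(y)+\eta\,y^2\,\Omega(1/y).
\label{inv}
\end{equation}
So $W_g$ determines $|H|^2$, and then ${\rm Re}(c^*H)$ from (\ref{Om}). A
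real-analytic function is fixed by its square up to one overall sign. This
determines $H$ up to the ambiguities stated.

The Taylor coefficients of $H$ in $\xi$ are $(-1)^n\int w_g\,t^n$. Since $w_g$
is a function of $t\in(0,\frac14]$, these moments determine it by the
Weierstrass theorem, and with it $G$. In particular, $W_g\propto y^2+z^2$
implies $\Omega=0$, hence $H=0$ and $G=0$. The converse is read off from
(\ref{Wg}). This completes the proof.

Equation (\ref{inv}) shows uniqueness, but with data one would fit a few
moments instead of continuing analytically. The most useful parameter is the
gluonic share $r=C_A\gamma/c$. As $H\to\gamma$ for $z\to0$, it is measured by
the two ends of the spectrum, whatever the shape of $G$:
\begin{equation}
\frac{W_g(z\to0)}{W_g(z\to1)}=|1+r|^2\quad(\eta=-1),\qquad
\frac{z^2W_g(z\to0)}{W_g(z\to1)}=4|r|^2\quad(\eta=+1).
\end{equation}

The effect is large. For the lowest conformal shapes, $G\propto t(u-\ub)$ and
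$G\propto t$, one finds with $L=\ln(1/y)$
\begin{equation}
\frac{W_g}{|c|^2}=z^2+y^2\times\begin{cases}
\big|1+6r\,[(1+y)L-2z]/z^3\big|^2&\eta=-1,\\[2pt]
\big|1-2rL/z^2\big|^2&\eta=+1.\end{cases}
\end{equation}
Pure glueballs have $r=1$ and $r=\frac32$ respectively. At $z=\frac12$ their
spectra lie above the $\qq$ shape, normalized at $z\to1$, by a factor 4.7 for a
pseudoscalar and 27 for a scalar.

\subsection{Comparison of Quark and Gluon Jets}

Let $W_q=(W_u+W_d+W_s)/3$. For helicity zero we define the reduced ratio
\begin{equation}
\Gamma(z)=\frac{16}{81}\,\frac{y}{y^2+z^2}\,\frac{W_g}{W_q},
\end{equation}
where $81/16=C_A^2/C_F^2$. We call an amplitude nodeless if its weight $w$ has
one sign (or one phase). It then has no node except the one at $u=\frac12$
which symmetry may require. The lowest conformal shapes are nodeless. The signs
of different flavours may differ.

\medskip
\noindent{\bf III) Bounds.} {\it For nodeless amplitudes and $0<z<1$, with
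$m=4-z+4z/(2-z)$,}
\begin{align}
\eta=-1:\quad&\Gamma_{\qq}\le\Big(\frac{2-z}{2+z}\Big)^2,&
\Gamma_{gg}&\ge\frac{z^2+y^2\,[1+4/(2-z)^2]^2}{y^2+z^2},\label{bm}\\
\eta=+1:\quad&\Gamma_{\qq}\le\frac{(2-z)^4}{(4+z^2)^2},&
\Gamma_{gg}&\ge\frac{z^4+y^2m^2}{(y^2+z^2)(4-z)^2}.\label{bp}
\end{align}
{\it The bounds cannot be improved. In both cases the lower bound for a pure
$gg$ state exceeds the upper bound for a pure $\qq$ state at every $z$.}

\begin{table}[ht]
\centering
\begin{tabular}{llcccc}
\hline
 & & $z=1/4$ & $z=1/2$ & $z=3/4$ & $z\to1$\\
\hline
$0^{-+}$ & $\qq$: at most & 0.61 & 0.36 & 0.21 & 1/9\\
         & $gg$: at least & 4.88 & 4.35 & 2.16 & 1\\
$0^{++}$ & $\qq$: at most & 0.57 & 0.29 & 0.12 & 1/25\\
         & $gg$: at least & 1.19 & 0.96 & 0.35 & 1/9\\
\hline
\end{tabular}
\caption{Bounds on the reduced ratio $\Gamma(z)$ of gluon to quark jet yields.}
\end{table}

The proof uses $t\le\frac14$, that is $1/D\ge4/(2-z)^2$. For $G=0$ the
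Cauchy--Schwarz inequality gives $W_g\le3(y^2+z^2)\sum|q_f|^2$. Also
$W_f=C_F^2y\,|\int w_f\,\kappa|^2$, where
\[
\kappa=\frac{1+y}D-1\ge\frac{2+z}{2-z}\quad(\eta=-1),\qquad
\kappa=1+\frac zD\ge\frac{4+z^2}{(2-z)^2}\quad(\eta=+1).
\]
Since $9/C_F^2=81/16$, we get $\Gamma\le1/\kappa_{\min}^2$. These are the two
upper bounds. For a quark sample with flavour fractions $p_f$ they are
multiplied by $\frac19\sum_f1/p_f$.

For $F_f=0$ let $\langle\cdot\rangle$ be the average with weight $w_g/\gamma$.
If $\eta=-1$, then $\Gamma=[z^2+y^2(1+\langle1/D\rangle)^2]/(y^2+z^2)$, which
gives (\ref{bm}). If $\eta=+1$, put $\tau=\langle t\rangle=\gamma_0/2\gamma$
and $d=1+y+2z\tau$. Then
\[
(y^2+z^2)\,\Gamma=z^4\Big(\frac{1-2\tau}{d}\Big)^2
+y^2\Big(1+\frac{(1+y)(\langle1/D\rangle-1)-z}{d}\Big)^2 .
\]
Here $d\le(4-z)/2$ and $1-2\tau\ge\frac12$, and the last numerator is at least
$2z/(2-z)$. This gives (\ref{bp}). All four bounds are approached by weights
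concentrated near $u=\frac12$, with equal $q_f$ in the $\qq$ case.

It remains to show that the ranges are disjoint. For $\eta=-1$ we have
$\Gamma_{\qq}<1<\Gamma_{gg}$. For $\eta=+1$ we use
$(z^4+y^2m^2)(z^2+y^2)\ge(z^3+y^2m)^2$ and $m\ge4+z+z^2$. It then suffices that
\begin{multline*}
[z^3+y^2(4+z+z^2)]\,(4+z^2)-(y^2+z^2)(2-z)^2(4-z)\\
=z\,[(2z^2-3z+1)^2+37z^2-58z+23]+y^2z^4
\end{multline*}
be positive. It is, because $37z^2-58z+23$ has discriminant $-40$. This
completes the proof.

A value of $\Gamma$ above the $\qq$ bound thus requires a two-gluon component,
unless the quark amplitudes have extra nodes. Mixed states are described by
(\ref{Wg}) and (\ref{Wf}) and by statement II, which has no such exception.

Two further selections isolate the gluonic component directly.

a) Helicity two.\\
There is no $\qq$ contribution, and (\ref{W2}) gives, for any $G$ with
$\gamma\neq0$,
\begin{equation}
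\frac{W_g}{W_q}=\frac{81}{16}\;
\frac{1+y^4+z^4|\langle\rho\rangle|^2}{y(1+y^2)}\ \ge\ \frac{81}{16},
\label{R2}
\end{equation}
because $1+y^4-y(1+y^2)=(1-y)(1-y^3)\ge0$. As $\rho$ decreases with $t$, a
nodeless amplitude has $y/(1+y)\le\langle\rho\rangle\le1$. At $z=\frac12$ the
ratio is then confined to the interval 8.6--9.2. The helicity-two part of a
tensor meson or of a $\pi\pi$ system, selected by its decay angles, is
therefore a reference with a known gluon to quark ratio.

b) Heavy quark jets.\\
Take a tagged $c$ or $b$ recoil with $k$ large compared to the quark mass, and
a prompt light meson for which $F_c$ and $F_b$ are negligible. Then only the
gluonic terms of (\ref{Wf}) remain. For a pseudoscalar such as $X(2370)$ the
spectrum is $W_f=C_F^2\,y\,|\gamma|^2$, which measures $|\gamma|$ directly.

\subsection{Range of Validity}\label{sec:valid}

The calculation needs $e^{2\Delta}\gg1$, $s\gg M^2$ and $k\gg\Lambda_{QCD}$.
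These conditions can be met inside LHC jets. They were not met with the gaps of
about 1.5 units at LEP, and we do not claim to explain the size of the excess
seen there. Three kinds of higher-order effects should be kept in mind. We have
not calculated them, and the following remarks are expectations.

First, soft hadrons can fill the gap. Soft gluons decouple from a compact
colour singlet, so the survival probability should depend on the recoil and the
kinematics but not on the meson. It then cancels in the ratio of two mesons in
the same kind of jet. In $\Gamma$ it leaves a common factor, which can be
calibrated with (\ref{R2}).

Second, (\ref{gap}) behaves as $|c|^2/y$ for $y\to0$. In the next order an
additional soft gluon can therefore neutralize the cluster with a
logarithmically enhanced probability, and this correction need not be small.
For helicity zero it is $|c|^2$ times a function common to all mesons. It
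shifts $\Gamma$, adds a background in heavy quark jets and dilutes the effect
of $G$. It does not change the fact that all states with $G=0$ have the same
shape in gluon jets. The most robust test is thus the $z$ dependence of the
ratio of two isoscalars in gluon jets.

Third, evolution mixes $G$ with $\sum_fF_f$ \cite{bg,kpk}. What is measured is
the gluonic component at a scale of order $s$.

\section{Summary}

We have replaced the qualitative search program for gluonic mesons in jets by a
lowest-order QCD calculation. The rate of isolated mesons falls as
$e^{-2\Delta}$ and is given in closed form by their $\qq$ and $gg$ distribution
amplitudes. In gluon jets octet neutralization dominates and the leading
cluster is neutral up to $O(\alpha_s)$, whether or not glueballs exist.

The gluonic component is found from the shape of the spectrum. Every
helicity-zero state without one follows $z^2+(1-z)^2$, and any deviation
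determines the two-gluon amplitude. For nodeless amplitudes the comparison with
quark jets adds optimal bounds. At $z=\frac12$ they separate glueballs from
$\qq$ mesons by at least a factor 12 for pseudoscalars and 3.4 for scalars. The
tests apply to $X(2370)$ and to the scalar candidates. A precise comparison
with data will require the next order in $\alpha_s$.

\end{document}
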